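\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\sys}{\mathrm{sys}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Extsys}{\mathrm{Ext\,sys}}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\bth}{\boldsymbol{\vartheta}}
\newcommand{\e}{\varepsilon}

\title{Spherical surfaces with conical points:\\
a short proof of the systole inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

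\begin{abstract}
\noindent
We give a short proof of the Mondello--Panov inequality between the spherical
systole and the extremal systole of a surface of curvature $1$ with conical
points. A length--area estimate replaces the Morse theory of the Voronoi
function, and a single application of Stokes' theorem gives the area of a
bubble. The resulting bound is stronger than the original one.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the systole inequality
of Mondello and Panov \cite[Theorem C]{MP}. It says quantitatively that, when the
angles avoid certain hyperplanes, a spherical metric with conical points can
degenerate only if its conformal structure does. We prove two statements:
\begin{itemize}
\item[(A)] an explicit lower bound for the systole, in which the conformal
structure and the angles contribute separate factors;
\item[(B)] the inequality of \cite{MP}, with its original hypotheses and
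constants, which follows from (A) by substitution.
\end{itemize}
The proofs use no result of \cite{MP}.

\subsection{Setting}

Let $S$ be a closed, connected, oriented surface of genus $g$, with distinct
marked points $\x=(x_1,\dots,x_n)$, and put $\dot S=S\setminus\x$. Throughout,
\emph{$\chi(\dot S)=2-2g-n$ is negative and $(g,n)\neq(0,3)$}.

For $\theta>0$ and $0<r<\pi$, let $\DD_\theta(r)$ be the disk
$\{z=\rho e^{i\phi}:\rho\le r\}$ with the metric
$d\rho^2+\theta^2\sin^2\!\rho\,d\phi^2$. A \emph{spherical metric} with angles
$2\pi\bth=2\pi(\vartheta_1,\dots,\vartheta_n)$ is a metric $h$ of curvature $1$
on $\dot S$ that is modelled on some $\DD_{\vartheta_i}(r)$ near each $x_i$.
All the $x_i$ are called \emph{conical points}, even if $\vartheta_i=1$.
Continuing a local isometry to the unit sphere $\Sph$ gives the
\emph{developing map}, which is multivalued on $\dot S$, preserves orientation
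and has monodromy in $\mathrm{SO}_3(\mathbb R)$. We write $B_y(r)$ for closed
balls in $S$ and $\ell$ for length, and we set
\[
\Theta=\|\bth\|_1=\sum_{i=1}^n\vartheta_i,\qquad
\|\bth_I\|_1=\sum_{i\in I}\vartheta_i .
\]
By Gauss--Bonnet, $\Area(S)=2\pi(\chi(\dot S)+\Theta)$. In particular $\Theta>1$
and $n\ge1$. The three invariants below are those of \cite{MP}.

\begin{definition}[Spherical systole]
Call $s>0$ admissible if the balls $B_{x_i}(s)$ are pairwise disjoint and
$B_{x_i}(s)$ is isometric to $\DD_{\vartheta_i}(s)$ for all $i$. The
\emph{systole} $\sys(S,\x)$ is the supremum of the admissible radii.
\end{definition}

\begin{definition}[Extremal systole]
A simple closed curve $\gamma\subset\dot S$ is \emph{essential} if it bounds no
disk in $S$ with at most one conical point. Its \emph{extremal length} is
\[
\Ext_\gamma(\dot S)=\sup_\sigma\frac{L_\sigma(\gamma)^2}{A_\sigma}.
\]
Here $\sigma^2h$ runs over the conformal metrics of finite positive area
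$A_\sigma$, and $L_\sigma(\gamma)$ is the infimum of their lengths over the free
homotopy class of $\gamma$ in $\dot S$. The \emph{extremal systole} is the
positive number $\Extsys(\dot S)=\inf_\gamma\Ext_\gamma(\dot S)$, with $\gamma$
essential.
\end{definition}

\begin{definition}[Non-bubbling parameter]
The number $\NB_{\bth}(S,\x)$ is the distance from $\chi(\dot S)$ to the set of
all $\|\bth_I\|_1-\|\bth_{I^c}\|_1+2b$ with $I\subsetneq\{1,\dots,n\}$ and
$b\in\mathbb Z_{\ge0}$.
\end{definition}

By Gauss--Bonnet, the last definition can be rewritten as
\begin{equation}\label{eq:NB}
2\pi\,\NB_{\bth}(S,\x)=
\min_{I\subsetneq\{1,\dots,n\},\ b\in\mathbb Z_{\ge0}}
\bigl|\Area(S)-4\pi(\|\bth_I\|_1+b)\bigr| .
\end{equation}
Taking $I=\emptyset$, we see that $\NB_{\bth}(S,\x)\le1$.

\subsection{Main results}

\begin{thmA}[Lower bound for the systole]
Every spherical metric on $(S,\x)$ with angles $2\pi\bth$ satisfies
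\[
\sys(S,\x)\ \ge\ \left(\frac{\NB_{\bth}(S,\x)}{2\pi\Theta}\right)^{n}
\exp\left(-\frac{2\pi\Theta\,(3g-3+n)}{\Extsys(\dot S)}\right).
\]
\end{thmA}

As a consequence we recover \cite[Theorem C]{MP}.

\begin{thmB}[Systole inequality of Mondello--Panov]
Let $(S,\x)$ carry a spherical metric with angles $2\pi\bth$, and let
$0<\e<\frac12$. If $\NB_{\bth}(S,\x)\ge\e$ and
$\Extsys(\dot S)\ge 2\pi\Theta/\log(1/\e)$, then
\[
\sys(S,\x)\ \ge\ \left(\frac{\e}{4\pi\Theta}\right)^{-3\chi(\dot S)+1}.
\]
\end{thmB}

\begin{remark}[The leading coefficient]
Fix $g$ and $\bth$ with $\NB_{\bth}(S,\x)>0$. Theorem A gives
\[
\limsup_{\sys(S,\x)\to0}\
\frac{\Extsys(\dot S)\,\log(1/\sys(S,\x))}{2\pi\Theta}\ \le\ 3g-3+n ,
\]
whereas Theorem B gives $6g-5+3n$. In genus $0$ the bound thus drops from
$3n-5$ to $n-3$. The examples in \cite[Appendix A]{MP} bring the same ratio
arbitrarily close to $n-4$ for suitable angles.
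\end{remark}

\subsection{Context and known results}

In a fixed conformal class, spherical metrics degenerate by bubbling. This goes
back to Brezis--Merle \cite{BM}. Bartolucci--Tarantello \cite{BT} determined the
area of a bubble at a conical point and deduced compactness for
$\vartheta_i>1$ under the non-bubbling condition. Theorem B makes this effective
for all angles and for varying conformal structure. In \cite{MP} it is used to
prove that the forgetful map to the moduli space of Riemann surfaces is proper,
and to rule out metrics with one very small angle. The results of that paper on
non-emptiness and disconnectedness of moduli spaces are independent of it and
are not discussed here.

The only earlier proof of Theorem B known to us is the one in \cite{MP}, and we
keep its plan. One cuts $S$ along a level set of the distance to $\x$, chosen by
a pigeonhole argument on a logarithmic scale, and compares $\Area(S)$ with the
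area of the bubbles that are cut off. The local description of the distance
function and the two bounds in Lemma~\ref{lem:levels} appear in
\cite[Sections 4--5]{MP}. Proposition~\ref{prop:area} is a version of the area
estimates of \cite[Section 8]{MP}.

The tools that we substitute are also classical. Lemma~\ref{lem:essential} is an
instance of the length--area method \cite[Chapter 4]{Ahl}. Section~\ref{sec:disks}
uses the usual primitive of the area form on a punctured sphere. The idea of
pulling back rotation-invariant forms and functions when the monodromy fixes an
axis is familiar from the character $1$-form of Chen--Wang--Wu--Xu \cite{CWWX}.

\subsection{Ideas of the proof}

There are two simplifications.

The first concerns the choice of the level. In \cite{MP} one needs a long
interval without saddle values, so the critical points of the distance function
have to be classified and counted by means of the Voronoi graph. We do not need
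an interval. Level curves are disjoint, so they represent at most $3g-3+n$
essential classes. By Cauchy--Schwarz, each class occurs only on a set of levels
of bounded logarithmic measure.

The second concerns disks with one conical point. In \cite{MP} their area is
found by slitting them open, and then using algebraic areas of loops, the
isoperimetric inequality and estimates for isosceles triangles. We use instead
that the monodromy of such a disk fixes a pole of $\Sph$. The distance from that
pole and an invariant primitive of the area form are therefore defined on the
disk itself. The primitive gives the area. The distance shows that balls about
the conical point are standard, so no study of systole geodesics is required.

\subsection{Content of the paper}

Section~\ref{sec:voronoi} treats level sets, Section~\ref{sec:disks} treats
disks, and Section~\ref{sec:proof} proves Theorems A and B. Besides elementary
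Riemannian geometry and Gauss--Bonnet, we use two textbook facts.
\begin{itemize}
\item[(F1)] A family of pairwise disjoint, pairwise non-homotopic essential
curves in $\dot S$ has at most $3g-3+n$ members \cite[Section 8.3]{FM}.
\item[(F2)] For a Lipschitz function $f$ and a Borel function $u\ge0$ on a
Riemannian surface, the coarea formula
$\int_{\mathbb R}\bigl(\int_{\{f=t\}}u\,ds\bigr)dt=\int u\,|\nabla f|\,dA$ holds
\cite[Section 3.2]{Fed}.
\end{itemize}

\section{Level sets of the Voronoi function}\label{sec:voronoi}

The \emph{Voronoi function} is the $1$-Lipschitz function $\V(y)=d(y,\x)$ on $S$.
In this section we show that its generic level sets are short curves, and that
few of them are essential.

\begin{lemma}[Generic levels]\label{lem:levels}
For all $t\in(0,1)$ outside a countable set, $\{\V\le t\}$ is a compact surface
with piecewise smooth boundary $\{\V=t\}$, and
\[
\ell(\{\V=t\})\le2\pi\Theta t,\qquad \Area(\{\V\le t\})\le\pi\Theta t^2 .
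\]
\end{lemma}

We call such values of $t$ \emph{generic}.

\begin{proof}
Follow each geodesic issuing from a conical point for time less than $1$,
stopping before it meets a conical point again. This defines a local isometry
$\exp\colon\Omega\to\dot S$ on an open subset $\Omega$ of the disjoint union of
the punctured cones $\DD_{\vartheta_i}(1)\setminus\{0\}$. Every $y$ with
$0<\V(y)<1$ has a \emph{minimal preimage}, that is, a point $z\in\Omega$ with
$\exp z=y$ and $|z|=\V(y)$. So the length and the area in question are at most
$2\pi\Theta\sin t$ and $2\pi\Theta(1-\cos t)$, which gives both bounds.

Now let $\V(y)=t$. If $y_m\to y$, then minimal preimages of the $y_m$ subconverge
to a minimal preimage of $y$. Indeed, the corresponding segments subconverge to a
shortest path from $\x$ to $y$, and such a path meets $\x$ only at its start. In
particular the minimal preimages of $y$ form a compact set. This set is finite,
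since $\exp$ is locally injective. If $\zeta_1,\dots,\zeta_k$ are the
corresponding local inverses of $\exp$, it follows that $\V=\min_j|\zeta_j|$
near $y$.

Let $Z\subset\Sph$ be the set of values that the branches of the developing map
take at the conical points. It is countable, because $\pi_1(\dot S)$ is. In a
developing chart at $y$, the function $|\zeta_j|$ is the distance from a point of
$Z$. These $k$ points are distinct, as the $k$ segments reach $y$ from different
directions. Hence, near $y$, the set $\{\V\le t\}$ is a union of $k$ round disks
of radius $t$ whose boundary circles pass through $y$.

Discard the countably many $t$ for which $2t$ is the distance between two points
of $Z$, or $t$ is the radius of a circle through three points of $Z$. For the
remaining $t$, either $k=1$, or $k=2$ and the two circles are transverse. In both
cases $\{\V\le t\}$ has the required form near $y$.
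\end{proof}

Let $\mu$ be the outer measure on $(0,\infty)$ defined by $dt/t$, so that
$\mu([a,b])=\log(b/a)$.

\begin{lemma}[Few levels are essential]\label{lem:essential}
Let $E$ be the set of generic $t$ for which $\{\V=t\}$ has an essential
component. Then
\[
\mu(E)\le\frac{2\pi\Theta\,(3g-3+n)}{\Extsys(\dot S)} .
\]
\end{lemma}

\begin{proof}
The components of all the generic level sets are pairwise disjoint. By (F1), they
represent at most $3g-3+n$ essential homotopy classes. Fix one such class
$\gamma$, and let $E_\gamma$ be the set of generic levels at which it occurs. For
a conformal metric $\sigma^2h$ and $t\in E_\gamma$, Cauchy--Schwarz and
Lemma~\ref{lem:levels} give
\[
L_\sigma(\gamma)^2\le\Bigl(\int_{\{\V=t\}}\sigma\,ds\Bigr)^2
\le2\pi\Theta t\int_{\{\V=t\}}\sigma^2\,ds .
\]
Divide by $t$ and integrate over the measurable set of all $t$ for which the
leftmost term is at most the rightmost one. This set contains $E_\gamma$, so (F2)
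and $|\nabla\V|\le1$ yield
$L_\sigma(\gamma)^2\,\mu(E_\gamma)\le2\pi\Theta A_\sigma$. Taking the supremum
over $\sigma$, we get $\mu(E_\gamma)\le2\pi\Theta/\Ext_\gamma(\dot S)$. It remains
to sum over the classes.
\end{proof}

\section{Disks with at most one conical point}\label{sec:disks}

In this section we describe the balls inside such a disk and estimate its area.

\begin{definition}[Bubbles]
A \emph{bubble} is a closed disk $D\subset S$ that contains at most one conical
point and whose boundary is a piecewise smooth curve in $\dot S$. We set
\[
(\theta_D,r_D)=
\begin{cases}
(\vartheta_i,\ d(x_i,\partial D))&\text{if }x_i\in D,\\
(0,\ \pi)&\text{if $D$ contains no conical point.}
\end{cases}
\]
\end{definition}

Let $(\rho,\phi)$ be positively oriented polar coordinates on $\Sph$ about a pole
$O$, and consider the $1$-form
\[
\alpha=-(1+\cos\rho)\,d\phi .
\]
It is smooth on $\Sph\setminus\{O\}$, including at the antipode of $O$. Its
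differential is the area form $\sin\rho\,d\rho\wedge d\phi$, and its norm is
$|\alpha|=\cot(\rho/2)\le2/\rho$. Both $\rho$ and $\alpha$ are invariant under
rotations about $O$.

We pull $\rho$ and $\alpha$ back to a bubble $D$ by its developing map, keeping
the same names. The pole is chosen as follows.
\begin{itemize}
\item If $x_i\in D$, then $\pi_1(D\setminus\{x_i\})$ is generated by a small loop
about $x_i$. So the monodromy consists of rotations about the developed image of
$x_i$, which we take as $O$. The pull-backs are then single-valued, and $\rho$
equals arclength along every geodesic in $D$ issuing from $x_i$, up to time
$\pi$.
\item If $D$ has no conical point, its developing map is single-valued. We take
$O$ antipodal to the image of some boundary point.
\end{itemize}
In both cases $\rho$ is $1$-Lipschitz along paths in $D$, and
\begin{equation}\label{eq:base}
\rho(y_0)=r_D\quad\text{for some }y_0\in\partial D .
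\end{equation}
In the second case this holds by construction. In the first, let $y_0$ be the end
of a shortest path from $x_i$ to $\partial D$. This path is a geodesic in $D$. Its
length $r_D$ is at most $\pi$, since longer geodesics in curvature $1$ do not
minimize.

\begin{lemma}[Balls inside a bubble are standard]\label{lem:standard}
If $0<s<\pi$ and $B_{x_i}(s)$ is contained in a bubble $D$, then $B_{x_i}(s)$ is
isometric to $\DD_{\vartheta_i}(s)$.
\end{lemma}

\begin{proof}
A geodesic of length at most $s$ issuing from $x_i$ stays in $D$, and $\rho$ is
its arclength. So it neither meets another conical point nor returns to $x_i$.
Hence the exponential map is a local isometry from $\DD_{\vartheta_i}(s)$ onto
$B_{x_i}(s)$. These geodesics are integral curves of the vector field
$\nabla\rho$, which is smooth on $\{0<\rho<\pi\}$. If two of them meet away from
$x_i$, they do so at the same time $\rho$, and therefore coincide. Thus the
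exponential map is injective.
\end{proof}

\begin{proposition}[Area of a bubble]\label{prop:area}
If $D$ is a bubble with $\ell(\partial D)<2r_D$, there is $b_D\in\mathbb Z_{\ge0}$
such that
\[
\bigl|\Area(D)-4\pi(\theta_D+b_D)\bigr|
\le\frac{2\,\ell(\partial D)}{r_D-\ell(\partial D)/2}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:base}, we have $\rho\ge r_D-\ell(\partial D)/2>0$ on $\partial D$.
Near each of its zeros, $\rho$ is the distance from that zero. So the zeros are
the conical point, if there is one, and a finite number $b_D$ of smooth interior
points.

Remove a disk of small radius $\delta$ about each zero and apply Stokes' theorem
to $\alpha$. The circle about a zero of total angle $2\pi\theta$, oriented
clockwise, contributes $2\pi\theta(1+\cos\delta)$. Letting $\delta\to0$ gives
\[
\Area(D)=4\pi(\theta_D+b_D)+\int_{\partial D}\alpha .
\]
The estimate follows from $|\alpha|\le2/\rho$.
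\end{proof}

\section{Proof of the systole inequality}\label{sec:proof}

We now choose a suitable level of $\V$ and show that, at this level, every
conical point is enclosed in a bubble. Theorem A is trivial if the non-bubbling
parameter vanishes, so we assume that it does not and put
\[
\nu=\NB_{\bth}(S,\x)\in(0,1],\qquad q=\frac{\nu}{2\pi\Theta}<1,\qquad
R=q^n\exp\left(-\frac{2\pi\Theta\,(3g-3+n)}{\Extsys(\dot S)}\right).
\]
Fix a conical point $x_i$. For $t>0$, let $K_t$ be the connected component of
$\{\V\le t\}$ that contains $x_i$. These sets increase with $t$.

\begin{definition}[Good levels]
A generic $t\in(0,q)$ is \emph{good} for $x_i$ if
\begin{itemize}
\item[(i)] no component of $\{\V=t\}$ is essential, and
\item[(ii)] $K_t$ and $K_{t/q}$ contain the same conical points.
\end{itemize}
\end{definition}

\begin{lemma}[Existence of good levels]\label{lem:good}
For every $s\in(0,R)$ there is a good level $t>s$.
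\end{lemma}

\begin{proof}
For $j\ne i$ let $\tau_j=\inf\{t:x_j\in K_t\}>0$. If (ii) fails at $t$, then
$t\in[q\tau_j,\tau_j]$ for some $j\neq i$. Together with
Lemma~\ref{lem:essential}, this shows that the levels in $(0,q)$ that are not good
have $\mu$-measure at most
\[
(n-1)\log\frac1q+\frac{2\pi\Theta\,(3g-3+n)}{\Extsys(\dot S)}=\log\frac qR .
\]
This is less than $\log(q/s)$, the measure of the interval $(s,q)$.
\end{proof}

\begin{proposition}[Good levels enclose $x_i$ in a bubble]\label{prop:enclose}
If $t$ is good for $x_i$, then $K_t$ is contained in a bubble.
\end{proposition}

\begin{proof}
Suppose not. By (i), each boundary curve of the connected surface $K_t$ bounds a
bubble. This bubble does not contain $K_t$, so its interior is a component of
$S\setminus K_t$. Hence $S$ is obtained from $K_t$ by attaching one bubble $D$
along each boundary curve. (If $K_t=S$, the sums below are empty.)

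Put $T=t/q<1$. We claim that $r_D>T$ for each of these bubbles. This is clear if
$D$ has no conical point. Suppose that $x_j\in D$ and $r_D\le T$. Then
$B_{x_j}(T)$ is a connected subset of $\{\V\le T\}$ that meets $K_t$. So $x_j$
lies in $K_T$ but not in $K_t$, against (ii).

By Lemma~\ref{lem:levels},
\[
\sum_D\ell(\partial D)\le2\pi\Theta t=\nu T\le T,\qquad
\Area(K_t)\le\pi\Theta t^2\le\pi\Theta q=\frac\nu2 .
\]
In particular $r_D-\ell(\partial D)/2>T/2$, and Proposition~\ref{prop:area}
applies to every $D$. Let $I=\{j:x_j\notin K_t\}$ and $b=\sum_Db_D$. Adding up the
areas, we obtain
\[
\bigl|\Area(S)-4\pi(\|\bth_I\|_1+b)\bigr|
\le\frac\nu2+\frac{2\nu T}{T/2}=\frac92\,\nu<2\pi\nu .
\]
Since $i\notin I$, this contradicts \eqref{eq:NB}.
\end{proof}

The two main results now follow.

\begin{proof}[Proof of Theorem A]
Let $0<s<R$ and let $x_i$ be any conical point. By Lemma~\ref{lem:good} and
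Proposition~\ref{prop:enclose}, there are $t>s$ and a bubble $D$ with
$B_{x_i}(s)\subset K_t\subset D$. By Lemma~\ref{lem:standard}, the ball
$B_{x_i}(s)$ is isometric to $\DD_{\vartheta_i}(s)$. If it met $B_{x_j}(s)$ for
some $j\ne i$, then $x_j$ would lie in $K_t$, and $D$ would contain two conical
points. As $i$ was arbitrary, $s$ is admissible. Hence $\sys(S,\x)\ge R$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $u=\e/(4\pi\Theta)<1$. The two hypotheses give
\[
\frac{\NB_{\bth}(S,\x)}{2\pi\Theta}\ge u,\qquad
\exp\left(-\frac{2\pi\Theta}{\Extsys(\dot S)}\right)\ge\e\ge u .
\]
By Theorem A, $\sys(S,\x)\ge u^{3g-3+2n}$. Finally,
\[
-3\chi(\dot S)+1=(3g-3+2n)+(3g-2+n),
\]
and $3g-2+n\ge-\chi(\dot S)>0$. Therefore
$\sys(S,\x)\ge u^{-3\chi(\dot S)+1}$.
\end{proof}

\end{document}
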